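\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{\textbf{The sharp price of anytime validity in regular parametric models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An e-process cannot always match the log-optimal e-variables at all horizons up to $T$.
For a Gaussian location null with variance one and alternatives with variance $s^2<1$, Corenflos (2026) found a minimax regret of $\{1-s^2+o(1)\}\log\log T$.
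We show that it equals $(1-s^2)(\log\log T+\frac12\log\log\log T)+O(1)$, and that an integral test identifies the regret sequences attainable without a planned horizon.
Both results are cases of a theorem for regular parametric nulls and alternatives of the same dimension, in which the coefficient of $\log\log T$ is an explicit function of two information matrices.
The theorem confirms the conjectured iterated-logarithm growth for the $t$-test, where a further term of order $(\log\log T)^{1/2}$ appears.
It also determines which exponential families admit a bounded regret.
For $s>1$, we prove that the Gaussian minimax regret tends to $\log s$, but stays below this value if the location of the alternative is known.
\end{abstract}

\section{Introduction}

\subsection{E-processes and their regret}

Consider observations $X_1,X_2,\ldots$, write $X^t=(X_1,\ldots,X_t)$, and let $(\mathcal F_t)_{t\ge0}$ be their filtration.
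A nonnegative function of $X^t$ is an e-variable at horizon $t$ if its expectation is at most one under every null distribution.
A nonnegative adapted process $(E_t)$ is an e-process if the same bound holds for $E_\tau$ at every stopping time $\tau$, where $E_\infty=\limsup_tE_t$.

Under an alternative $Q$, the e-power of $E$ is $\E_Q[\log E]$.
The e-variable that maximizes it is called the num\'eraire (Gr\"unwald et al., 2024; Larsson et al., 2025).
For a family of alternatives $\{Q_\mu:\mu\in M\}$ with expectations $\E_\mu$, define the regret and the minimax regret by
\begin{equation}\label{eq:regret}
R^\mu_t(E)=\sup_{E'}\E_\mu[\log E']-\E_\mu[\log E],\qquad
\Gamma_T=\inf_{(E_t)}\max_{0\le t\le T}\sup_{\mu\in M}R^\mu_t(E_t).
\end{equation}
The supremum over $E'$ is over e-variables at horizon $t$, and the infimum is over e-processes.
Throughout, $\log_k$ is the $k$-fold iterated logarithm, so that $\log_2T=\log\log T$.

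\subsection{Known results and open questions}

Gr\"unwald et al.\ (2024, Section~5) ask when the regret can be kept bounded.
Hao and Gr\"unwald (2026) suggest that their nearly optimal conditional e-variables for exponential families almost form an e-process.
Work on optimal growth rates (Ram and Ramdas, 2026; Degenne and Serr\'e, 2026) concerns the term of the e-power that is linear in $t$, and so leaves these questions open.

The closest work is Corenflos (2026), who tests $\{\N(\theta,1):\theta\in\R\}$ against $\{\N(\mu,s^2):\mu\in\R\}$.
Theorem~1 of that paper gives $\Gamma_T/\log_2T\to1-s^2$ for $s<1$, and one e-process that attains this rate.
For $s\ge1$, the paper proves $\Gamma_T\le\log s$ and credits an independent claim of boundedness to a poster of Bongers and Gr\"unwald.
It ends with three problems.
The first is the conjecture that a regret of order $\log_2T$ occurs more widely, notably in the $t$-test.
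There, the invariant likelihood ratio is not an e-process in the data filtration (P\'erez-Ortiz et al., 2024; see also Wang and Ramdas, 2025).
The second is whether the minimax regret tends to $\log s$ when $s>1$.
The third is to characterize the problems in which it is unbounded.

\subsection{Contributions}

We study regular parametric nulls and alternatives of the same finite dimension.
Our main result, Theorem~\ref{thm:main}, gives the limit of $\Gamma_T/\log_2T$ for all such pairs.
Under a spectral condition, it also characterizes boundedness.
In a class of pairs that includes all those with one parameter, it determines growing minimax regrets up to $O(1)$.
When the leading coefficients are positive, it gives an integral test for the regret of a single e-process in this class.
Theorem~\ref{thm:gauss} states the resulting sharp form of the theorem of Corenflos (2026) and settles the second problem above.
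The examples of Section~\ref{sec:examples} treat the $t$-test and exponential families.

Several ideas in the proofs are borrowed.
The upper bound is an infimum of test martingales, as in Wasserman et al.\ (2020) and Ramdas et al.\ (2020).
These martingales mix over alternatives at all scales, following Robbins and Siegmund (1970); see Balsubramani (2026) for recent work on such mixtures.
The lower bound uses the duality of Koolen and Gr\"unwald (2022), and the idea of Corenflos (2026) of stopping each null distribution when its parameter looks atypical.
In place of that paper's geometric grid of horizons, we stop at a small random rate at every horizon.
This is what gives an error of $O(1)$.
The series in our integral test is that of the Kolmogorov--Erd\H{o}s test (Erd\H{o}s, 1942).

\section{Setting and an upper bound}

\subsection{Regular pairs}

The observations are independent and identically distributed.
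The null is $\{P_\theta:\theta\in\Theta\}$, with $\Theta\subseteq\R^d$ open.
The set $M\subseteq\Theta$ is either $\R^d$ or a compact convex set with nonempty interior.
The densities $p_\theta$ and $q_\mu$ of one observation, with respect to a $\sigma$-finite measure, are positive and jointly measurable.
We write $p_\theta(X^t)$ and $q_\mu(X^t)$ for their products.
The pair is \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(A1)] For some $r_0>0$, the $r_0$-neighbourhood $U$ of $M$ lies in $\Theta$, the densities $q_\theta$ are defined for $\theta\in U$, and $\log p_\theta(x)$ and $\log q_\theta(x)$ are three times continuously differentiable in $\theta\in U$.
Let $F_\mu(x)$ be the supremum over $|\theta-\mu|<r_0$ of the norms of their derivatives of orders one to three.
Under $Q_\mu$, every moment of $F_\mu$ and the second moment of $\log(q_\mu/p_\mu)$ are bounded uniformly in $\mu\in M$.
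\item[(A2)] The scores $u_\mu=\nabla\log q_\mu$ and $v_\mu=\nabla\log p_\mu$ are centred under $Q_\mu$. The matrices
\[
I_\mu=\E_\mu[u_\mu u_\mu^\top]=-\E_\mu[\nabla^2\log q_\mu],\qquad H_\mu=-\E_\mu[\nabla^2\log p_\mu]
\]
are positive definite, uniformly in $\mu\in M$.
\item[(A3)] For each $\varepsilon>0$ there are $\eta,C>0$ such that, for all $\mu\in M$ and $t\ge1$, with $Q_\mu$-probability at least $1-C/t$,
\[
\log\{p_\theta(X^t)/p_\mu(X^t)\}\le-\eta t\log(2+|\theta-\mu|)\quad\text{whenever }|\theta-\mu|\ge\varepsilon.
\]
\end{enumerate}
The alternatives are thus indexed so that $P_\mu$ is the null distribution closest to $Q_\mu$.
Condition (A3) follows from the other two if $\Theta$ is convex and $\log p_\theta(x)$ is concave in $\theta$ (Section~\ref{sec:tech}).
Below, $C$ denotes a constant that depends only on the pair and may change from line to line.

The regret depends on the pair through
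\[
S_\mu=I_\mu^{-1/2}H_\mu I_\mu^{-1/2},\qquad a_\mu=1-\lambda_{\min}(S_\mu),\qquad w_\mu=I_\mu^{-1/2}(v_\mu-H_\mu I_\mu^{-1}u_\mu).
\]
Let $D_\mu$ be a centred normal vector with the covariance of $w_\mu$ under $Q_\mu$.
Our finer results use one more condition, which always holds when $d=1$.
\begin{enumerate}
\item[(A4)] The smallest eigenvalue of $S_\mu$ has the same multiplicity $m$ for all $\mu\in M$, and any other eigenvalue exceeds it by at least some fixed $g\in(0,1]$.
\end{enumerate}
Under (A4), let $\Pi_\mu$ be the orthogonal projection on the corresponding eigenspace, and set
\[
b_\mu=\E|\Pi_\mu D_\mu|,\qquad \Phi_\mu(c)=a_\mu c^2/2+b_\mu c,\qquad f(c)=c^me^{-c^2/2},\qquad f(\infty)=0.
\]

\subsection{An upper bound by mixtures}

It is convenient to compare e-variables with $L^\mu_t=q_\mu(X^t)/p_\mu(X^t)$, through the loss
\[
\cL^\mu_t(E)=\E_\mu[\log(L^\mu_t/E)].
\]
Since $\E_\mu[E/L_t^\mu]\le1$, the loss is nonnegative.
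Against each $P_\theta$, we bet on a mixture of alternatives centred at $\theta$.
Its $k$th component lies about $\gamma_k$ standard errors from $\theta$ at the sample size $2^k$, and has weight $f(\gamma_k)$.
The resulting loss is governed by
\[
\Psi_\mu(c)=\E\sup_{0\le r\le c}\bigl(a_\mu r^2/2+r|\Pi_\mu D_\mu|\bigr),
\]
which equals $\Phi_\mu(c)$ when $a_\mu\ge0$.

\begin{proposition}[Upper bound]\label{prop:upper}
Consider a regular pair.
Either assume (A4), or set $\Pi_\mu=\Id$ and $m=d$.
Let $\gamma_0,\gamma_1,\ldots\in[1,\infty]$ satisfy $A=\sum_kf(\gamma_k)<\infty$.
There is an e-process with $E_0\ge1/2$ such that
\[
\cL^\mu_t(E_t)\le\Psi_\mu(\gamma_k)+\log(1+A)+C\qquad(\mu\in M,\ 2^k\le t<2^{k+1}).
\]
\end{proposition}

Taking one $\gamma_k$ equal to one and the others infinite shows that the minimax loss at a single horizon is at most $C$.
Any growth of $\Gamma_T$ is therefore due to anytime validity.
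Moreover, $R^\mu_t(E)=\cL^\mu_t(E)-\inf_{E'}\cL^\mu_t(E')$, so that
\begin{equation}\label{eq:loss}
\cL^\mu_t(E)-C\le R^\mu_t(E)\le\cL^\mu_t(E).
\end{equation}

\section{A lower bound by randomized stopping}

Under $P_\theta$, we stop at time $t$ with probability $c_t^2/t$ if the standardized score of the alternative at $\theta$, projected by $\Pi_\theta$, has norm at least $c_t$.
An excursion above this level lasts about $t/c_t^2$ observations, so each excursion contributes a bounded amount of stopping.
Under $Q_\theta$, the rule stops at $t$ with probability of order at most $f(c_t)/t$, up to a summable error.
Once these quantities sum to one, the upper bound cannot be improved.

\begin{proposition}[Lower bound]\label{prop:lower}
Consider a regular pair satisfying (A4).
Let $B\subseteq M$ be a ball of radius $2\varepsilon$, and let $\nu$ be the uniform distribution on the concentric ball of radius $\varepsilon$.
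Let $\cT$ be a finite set of horizons $t\ge\max(C,\varepsilon^{-3})$, with levels $c_t\in[1,\log t]$ and weights $\xi_t=f(c_t)/t$.
Suppose that $1\le\sum_{t\in\cT}\xi_t\le2$, and that $c_j=c_t$ or $j\le t^{2/3}$ whenever $j<t$ are in $\cT$.
Then every e-process satisfies
\[
\sum_{t\in\cT}\xi_t\int\Bigl\{\cL^\mu_t(E_t)-\Phi_\mu(c_t)+\frac{m-1}2\log(1+b_\mu c_t)\Bigr\}\nu(\dd\mu)\ge-C.
\]
\end{proposition}

\section{The minimax regret}

\subsection{Regular pairs}

The two bounds meet at the level $c^*_T=(2\log_2T+m\log_3T)^{1/2}$, for which $f(c^*_T)\log T$ is of order one.

\begin{theorem}[Regular pairs]\label{thm:main}
Consider a regular pair, and assume (A4) in parts (ii)--(iv).
\begin{enumerate}
\item[(i)] As $T\to\infty$, $\Gamma_T/\log_2T\to\max(0,\sup_\mu a_\mu)$.
\item[(ii)] Suppose that $\sup_\mu a_\mu>0$ or $a_\mu\equiv0$. If $m=1$ or $b_\mu\equiv0$, then
\[
\Gamma_T=\sup_{\mu\in M}\Phi_\mu(c^*_T)+O(1).
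\]
Otherwise, this formula holds with $O(\log_3T)$ in place of $O(1)$.
\item[(iii)] Suppose that $\inf_\mu a_\mu>0$, and that $m=1$ or $b_\mu\equiv0$.
Let $(c_t)_{t\ge1}$ be nondecreasing, with $c_1\ge1$.
Some e-process satisfies $\sup_{t,\mu}\{R^\mu_t(E_t)-\Phi_\mu(c_t)\}<\infty$ if and only if
\[
\sum_{t\ge1}t^{-1}c_t^m\exp(-c_t^2/2)<\infty.
\]
\item[(iv)] The sequence $(\Gamma_T)$ is bounded if and only if there is $K>0$ with $b_\mu^2\le-Ka_\mu$ for all $\mu\in M$.
In that case, one e-process has a bounded regret over all horizons.
\end{enumerate}
\end{theorem}

In location and scale problems, $a_\mu=a$ and $b_\mu=b$ are constant.
If $a\ge0$, and $m=1$ or $b=0$, part (ii) then reads
\begin{equation}\label{eq:expansion}
\Gamma_T=a\log_2T+b\,(2\log_2T)^{1/2}+\frac{am}2\log_3T+O(1).
\end{equation}
The minimax regret has order $\log_2T$ if $a>0$, has order $(\log_2T)^{1/2}$ if $a=0<b$, and is bounded otherwise.

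\subsection{The Gaussian location model}

Let $P_\theta=\N(\theta,1)$, $Q_\mu=\N(\mu,s^2)$, and $\Theta=M=\R$.
Then $I_\mu=s^{-2}$, $H_\mu=1$, and $w_\mu=0$, so that $a=1-s^2$ and $b=0$.
Corenflos (2026) also considers the single alternative under which $\mu\sim\N(0,\rho^2)$ and the data are drawn from $Q_\mu$.
We write $\Gamma^\rho_T$ for its minimax regret.
The case $\rho=0$ is that of a known location.

\begin{theorem}[Gaussian location model]\label{thm:gauss}
Let $\rho>0$.
\begin{enumerate}
\item[(i)] If $s<1$, both $\Gamma_T$ and $\Gamma^\rho_T$ equal $(1-s^2)(\log_2T+\frac12\log_3T)+O(1)$.
\item[(ii)] Let $s<1$, and let $(r_t)$ be nondecreasing with $r_1\ge1$.
Some e-process satisfies $\sup_\mu R_t^\mu(E_t)\le r_t+O(1)$ if and only if
\[
\sum_{t\ge1}t^{-1}r_t^{1/2}\exp\{-r_t/(1-s^2)\}<\infty.
\]
\item[(iii)] If $s>1$, then $\Gamma_T\to\log s$ and $\Gamma^\rho_T\to\log s$, whereas $\sup_T\Gamma^0_T<\log s$.
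\end{enumerate}
\end{theorem}

For instance, the regret $(1-s^2)\{\log_2t+\frac32\log_3t+(1+\varepsilon)\log_4t\}+O(1)$ is attainable for every $\varepsilon>0$, but not for $\varepsilon=0$.
Not knowing the final horizon thus adds $(1-s^2)\log_3t$ to leading order.

\subsection{Other models}\label{sec:examples}

In the following examples, $\log p_\theta$ is concave in $\theta$, and (A1) and (A2) follow from the explicit densities.

\begin{example}[The $t$-test]
Let $P_\theta=\N(0,e^{2\theta})$ and $Q_\mu=\N(\delta\sigma,\sigma^2)$, where the effect size $\delta\ne0$ is fixed, $(1+\delta^2)\sigma^2=e^{2\mu}$, and $M=\R$.
In terms of the standard normal variable $Y=X_1/\sigma-\delta$,
\[
u_\mu=Y^2-1+\delta Y,\qquad v_\mu=\frac{Y^2-1+2\delta Y}{1+\delta^2},\qquad I_\mu=2+\delta^2,\qquad H_\mu=2.
\]
Hence $a=\delta^2/(2+\delta^2)$, and $w_\mu$ has variance $2\delta^2/\{(1+\delta^2)(2+\delta^2)\}^2$.
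Equation~\eqref{eq:expansion} gives
\[
\Gamma_T=\frac{\delta^2}{2+\delta^2}\Bigl(\log_2T+\frac12\log_3T\Bigr)+\frac{2|\delta|}{(1+\delta^2)(2+\delta^2)}\Bigl(\frac{2\log_2T}{\pi}\Bigr)^{1/2}+O(1).
\]
\end{example}

\begin{example}[Exponential families]
As in Hao and Gr\"unwald (2026), let the null and the alternative be regular exponential families with the same sufficient statistic.
Let $\theta$ be the natural parameter of the null, and let $Q_\mu$ give the statistic the same mean as $P_\mu$.
Suppose that $Q_\mu$ exists for $\mu$ near a compact convex set $M$ with nonempty interior, and that $\log(q_\mu/p_\mu)$ has a bounded second moment.
With $\Sigma_p$ and $\Sigma_q$ the two covariance matrices of the statistic, $H_\mu=\Sigma_p$, $I_\mu=\Sigma_p\Sigma_q^{-1}\Sigma_p$, and $w_\mu=0$.
Therefore,
\[
\Gamma_T/\log_2T\to\max_{\mu\in M}\bigl[1-\lambda_{\min}\{\Sigma_p(\mu)^{-1}\Sigma_q(\mu)\}\bigr]_+.
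\]
If this limit is zero, Proposition~\ref{prop:upper} with $\Pi_\mu=\Id$ and $\gamma_k=\infty$ gives a bounded regret.
Thus, without (A4), a bounded regret is attainable exactly when $\Sigma_q-\Sigma_p$ is positive semidefinite on $M$.
\end{example}

\begin{example}[A logistic alternative]
Let $P_\theta=\N(\theta,1)$, let $Q_\mu$ be logistic with location $\mu$ and scale $\beta$, and let $M=\R$.
Then $a=1-3\beta^2$, and $w_\mu$ has variance $(\pi^2-9)\beta^4$.
For $3/\pi^2<\beta^2<1/3$, the regret has order $\log_2T$ although the alternatives have a larger variance than the null.
For $\beta^2=1/3$, it has order $(\log_2T)^{1/2}$.
\end{example}

\section{Discussion}

In the Gaussian model, the frontier between bounded and unbounded regret is a comparison of variances.
Theorem~\ref{thm:main} shows that, in general, it compares the Fisher information of the alternative with the curvature of the null log-likelihood.
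When the two agree, the part of the null score that the alternative score does not explain can still make the regret diverge.

Some questions are not resolved here.
We do not identify the bounded term in Theorem~\ref{thm:gauss}(i), or prove that it converges.
When $m\ge2$ and $b_\mu\not\equiv0$, our bounds leave a gap of order $\log_3T$.
Finally, we do not treat nonregular problems, or alternatives with more parameters than the null.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Balsubramani, A. (2026). The multiply iterated law of the iterated logarithm: game-theoretic foundations of sequential detection boundaries. arXiv:2606.28324.

Bentkus, V. (2004). A Lyapunov-type bound in $\R^d$. \emph{Teor. Veroyatnost. i Primenen.} 49, 400--410.

Corenflos, A. (2026). An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874.

Degenne, R. and Serr\'e, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.

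Erd\H{o}s, P. (1942). On the law of the iterated logarithm. \emph{Ann. Math.} 43, 419--436.

Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \emph{J. R. Statist. Soc. B} 86, 1091--1128.

Hao, Y. and Gr\"unwald, P. (2026). E-values for exponential families: the general case. arXiv:2409.11134.

Koolen, W. and Gr\"unwald, P. (2022). Log-optimal anytime-valid e-values. \emph{Int. J. Approx. Reason.} 141, 69--82.

Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. \emph{Ann. Statist.} 53, 1015--1043.

P\'erez-Ortiz, M. F., Lardy, T., de Heide, R. and Gr\"unwald, P. (2024). E-statistics, group invariance and anytime-valid testing. \emph{Ann. Statist.} 52, 1410--1432.

Ram, A. and Ramdas, A. (2026). The optimal betting wealth growth rate. arXiv:2604.25280.

Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.

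Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41, 1410--1429.

Wang, H. and Ramdas, A. (2025). Anytime-valid t-tests and confidence sequences for Gaussian means with unknown variance. arXiv:2310.03722.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci.} 117, 16880--16890.
\par\endgroup

\clearpage
\setcounter{section}{0}\renewcommand\thesection{S\arabic{section}}
\setcounter{equation}{0}\renewcommand\theequation{S\arabic{equation}}
\renewcommand\thelemma{S\arabic{lemma}}
\begin{center}\Large Supplementary material\end{center}

\section{Proofs}

\subsection{Technical results}\label{sec:tech}

All estimates are uniform in $\mu\in M$, and we drop the subscript $\mu$ when no confusion can arise.
By (A1) and differentiation along segments of $M$, the matrices $I_\mu$, $H_\mu$ and the covariance of $(u_\mu,v_\mu)$ are bounded and Lipschitz in $\mu$.
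Hence $a_\mu$ is Lipschitz, and $\sup_\mu a_\mu<1$ by (A2).
Under (A4), the spectral gap makes $\Pi_\mu$ Lipschitz, and $b_\mu$ is then H\"older with exponent $1/2$.

For $\theta\in M$, let $Z_t(\theta)=(tI_\theta)^{-1/2}\sum_{i\le t}u_\theta(X_i)$.
Under $Q_\mu$, put
\[
Z_t=Z_t(\mu),\qquad D_t=t^{-1/2}\sum_{i\le t}w_\mu(X_i),\qquad \chi_t=1+|Z_t|^2+|D_t|^2,
\]
so that $\E_\mu\chi_t\le C$.
Every $1$-Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq:clt}
|\E_\mu\phi(D_t)-\E\phi(D_\mu)|\le Ct^{-1/6}.
\end{equation}
Indeed, Gaussian smoothing at scale $\sigma$ changes $\phi$ by $O(\sigma)$ and makes its third derivatives $O(\sigma^{-2})$.
Lindeberg's replacement argument then gives the bound $C(\sigma+t^{-1/2}\sigma^{-2})$, and we take $\sigma=t^{-1/6}$.

Let $\Lambda^p_t(\theta)=\log\{p_\theta(X^t)/p_\mu(X^t)\}$, define $\Lambda^q_t$ similarly, and use the local coordinate
\[
\theta_t(z)=\mu+(tI_\mu)^{-1/2}(Z_t-z).
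\]
Let $G_t$ be the event on which the centred sums over $X_1,\ldots,X_t$ of $I_\mu^{-1/2}u_\mu$, $w_\mu$, $\nabla^2\log p_\mu$, $\nabla^2\log q_\mu$ and $F_\mu$ all have norm at most $t^{1/2+1/20}$.
Markov's inequality for twentieth moments gives $Q_\mu(G_t^c)\le C/t$.

\begin{lemma}[Local expansions]\label{lem:local}
For $t\ge C$, the following hold on $G_t$.
\begin{enumerate}
\item[(i)] If $|z|\le3t^{1/10}$, then
\[
\Lambda^q_t\{\theta_t(z)\}=(|Z_t|^2-|z|^2)/2+O(1),\qquad
\Lambda^p_t\{\theta_t(z)\}=-z^\top Sz/2-z^\top D_t+O(\chi_t).
\]
\item[(ii)] If $\theta\in M$ and $|\theta-\mu|\le t^{-2/5}$, then $Z_t(\theta)=Z_t-(tI_\mu)^{1/2}(\theta-\mu)+O(t^{-1/5})$.
Under (A4), also $\Pi_\theta Z_t(\theta)=\Pi_\mu Z_t(\theta)+O(t^{-1/5})$.
\item[(iii)] Outside a further event of probability at most $C/t$, every $\theta=\theta_t(z)\in\Theta$ with $|z|>t^{1/10}$ satisfies $\Lambda^p_t(\theta)\le-C^{-1}t^{1/5}\log(2+|\theta-\mu|)$.
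\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(tI_\mu)^{1/2}(\theta-\mu)$ with $|\theta-\mu|<r_0$.
Since $I^{-1/2}v=w+SI^{-1/2}u$, Taylor's formula gives
\[
\Lambda^q_t(\theta)=y^\top Z_t-|y|^2/2+e_q,\qquad \Lambda^p_t(\theta)=y^\top(D_t+SZ_t)-y^\top Sy/2+e_p,
\]
where $|e_q|+|e_p|\le C|y|^2(t^{-9/20}+|\theta-\mu|)$ on $G_t$.
Substituting $y=Z_t-z$ proves (i).

Similarly, $t^{-1/2}\sum_i u_\theta(X_i)=I_\mu^{1/2}(Z_t-y)+O(t^{-3/10})$ when $|\theta-\mu|\le t^{-2/5}$.
This vector is $O(t^{1/10})$, so the Lipschitz properties of $I$ and $\Pi$ give (ii).

For a small fixed $\varepsilon>0$, the expansion gives $\Lambda^p_t(\theta)\le-|y|^2/C$ when $|\theta-\mu|\le\varepsilon$ and $|y|\ge t^{1/10}/2$.
Together with (A3), this proves (iii).
\end{proof}

If $\log p_\theta$ is concave, the last bound on a small sphere around $\mu$ extends along rays to $\Lambda^p_t(\theta)\le-\eta t|\theta-\mu|$ outside the sphere.
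In that case, (A3) follows from (A1) and (A2).

\subsection{Proof of Proposition~\ref{prop:upper}}

\emph{Construction.}
Choose $c_0\ge1$ with $c_0^2/(1+c_0^2)>\sup_\mu a_\mu$.
We may assume that $c_0\le\gamma_k\le c_0+k$.
Indeed, truncating $\gamma_k$ to this interval increases $\Psi_\mu(\gamma_k)$ by at most $C$ and replaces $A$ by at most $C(1+A)$.
Take $g=1$ if $\Pi=\Id$, and let
\[
V_k(\mu)=\gamma_k^2\Pi_\mu+(2/g-1)(\Id-\Pi_\mu).
\]
For $\theta\in\Theta$, let $\bar\theta$ be the nearest point of $M$.
Let $\pi_\theta(\dd\theta')$ be the restriction to $U$ of the sum of the unit mass at $\theta$ and the measure
\[
\sum_kf(\gamma_k)\,\N\bigl\{\theta,\,2^{1-k}I_{\bar\theta}^{-1/2}V_k(\bar\theta)I_{\bar\theta}^{-1/2}\bigr\}(\dd\theta')+(1+|\theta'-\theta|)^{-d-1}\dd\theta'.
\]
Its mass is at most $A'=C(1+A)$.
Define
\[
E_t=\frac12+\frac1{2A'}\inf_{\theta\in\Theta}\frac{\int q_{\theta'}(X^t)\,\pi_\theta(\dd\theta')}{p_\theta(X^t)}.
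\]
The infimum is measurable for the completed dominating measure, and we take a measurable version.
Under $P_\theta$, the ratio indexed by $\theta$ is a nonnegative martingale that starts at most at $A'$.
Hence $(E_t)$ is an e-process.

Since $E_t\ge1/2$, the loss is bounded for $t<C$.
For the same reason, an event of probability at most $C/t$ contributes at most $C$ to the loss.
This follows from the Cauchy--Schwarz inequality, because $\log L^\mu_t$ has mean and variance $O(t)$.
We may therefore work on the event of Lemma~\ref{lem:local}(iii).
With $J(\theta)=\int\exp\{\Lambda^q_t(\theta')\}\pi_\theta(\dd\theta')$,
\begin{equation}\label{eq:sup}
\log(L^\mu_t/E_t)\le\log(2A')+\sup_\theta\{\Lambda^p_t(\theta)-\log J(\theta)\}.
\end{equation}
Write $\theta=\theta_t(z)$, $\gamma=\gamma_k$ and $V=V_k(\mu)$, where $2^k\le t<2^{k+1}$.

\emph{Distant parameters.}
Let $|z|>t^{1/10}$.
Integrating the last component of $\pi_\theta$ over $\{\theta_t(z'):|z'|\le1\}$ gives $J(\theta)\ge t^{-d/2}(2+|\theta-\mu|)^{-d-1}/C$.
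By Lemma~\ref{lem:local}(iii), $\Lambda^p_t(\theta)-\log J(\theta)\le C$.

\emph{Nearby parameters.}
Let $|z|\le t^{1/10}$.
The unit mass gives $\log J(\theta)\ge-|z|^2/2-C$.
In the local coordinate, the $k$th normal component is $\N(z,V')$.
Since $|\bar\theta-\mu|\le Ct^{-2/5}$ and $\gamma\le C\log t$, we have $V\preceq V'\preceq5V$ for $t\ge C$.
Moreover,
\[
\int e^{-|z'|^2/2}\,\N(z,V')(\dd z')=\det(\Id+V')^{-1/2}\exp\{-z^\top(\Id+V')^{-1}z/2\}.
\]
The normalized integrand is a normal density with mean of norm at most $|z|$ and covariance at most $\Id$.
At least half of the integral thus comes from $|z'|\le3t^{1/10}$, where Lemma~\ref{lem:local}(i) applies.
As $\det(\Id+V')\le C\gamma^{2m}$, we obtain
\[
\log J(\theta)\ge-\gamma^2/2-z^\top(\Id+V)^{-1}z/2-C.
\]
Let $z_1=\Pi z$, $z_2=z-z_1$, $r^2=|z_1|^2+(1-g/2)|z_2|^2$ and $\vartheta=\gamma^2/(1+\gamma^2)$.
Then $|z|^2-z^\top(\Id+V)^{-1}z\ge\vartheta r^2$, and the two bounds on $J$ combine into
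\begin{equation}\label{eq:J}
\log J(\theta)\ge-|z|^2/2+\vartheta(r^2-\gamma^2)_+/2-C.
\end{equation}
Let $\phi(r)=ar^2/2+r|\Pi D_t|$.
Since $a\le1$, we have $a-g/2\le a(1-g/2)$, and therefore
\[
\frac{|z|^2-z^\top Sz}2-z^\top D_t\le\frac a2|z_1|^2+|z_1||\Pi D_t|+\frac{a-g}2|z_2|^2+|z_2||D_t|\le\phi(r)+\frac{|D_t|^2}g.
\]
Lemma~\ref{lem:local}(i) and~\eqref{eq:J} now give
\[
\Lambda^p_t(\theta)-\log J(\theta)\le\phi(r)-\vartheta(r^2-\gamma^2)_+/2+C\chi_t.
\]
For $r>\gamma$, the first two terms sum to at most
\[
\phi(\gamma)-(\vartheta-a)(r-\gamma)^2/2+(r-\gamma)|D_t|\le\phi(\gamma)+C|D_t|^2.
\]
The supremum in~\eqref{eq:sup} is thus at most $\max_{0\le r\le\gamma}\phi(r)+C\chi_t$.
This maximum is nonnegative and $\gamma$-Lipschitz in $D_t$.
By~\eqref{eq:clt}, its expectation is at most $\Psi_\mu(\gamma)+C$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

We use the following theorem of Bentkus (2004).
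If a sum of independent centred vectors $\zeta_i\in\R^m$ has identity covariance, then its probability of any convex set differs from the standard normal one by at most an absolute constant times $m^{1/4}\sum_i\E|\zeta_i|^3$.

\emph{The stopping rule.}
For $\theta\in B$ and $t\in\cT$, let
\[
\lambda_t(\theta)=\frac{c_t^2}t\,\ind\{|\Pi_\theta Z_t(\theta)|\ge c_t\}\le\frac12,\qquad
\Sigma_t(\theta)=\prod_{j\in\cT,\,j<t}\{1-\lambda_j(\theta)\}.
\]
Stop at $t\in\cT$ with conditional probability $\lambda_t(\theta)$, using independent randomization.
Conditioning on the randomization, the e-process property gives
\begin{equation}\label{eq:stop}
\sum_{t\in\cT}\E_{P_\theta}[E_t\lambda_t(\theta)\Sigma_t(\theta)]\le1.
\end{equation}

\emph{A change of measure.}
Fix $t\in\cT$ and write $c=c_t$.
Draw $\mu\sim\nu$, then $X^t$ from $Q_\mu$, and then $z$ uniformly from
\[
A_t=\bigl\{z:\ c+1/c\le|\Pi z|\le c+2/c,\ \ |z-\Pi z|\le1,\ \ -z^\top\Pi D_t\ge c|\Pi D_t|-1\bigr\}.
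\]
Set $\theta=\theta_t(z)$, and write $\E$ and $\pr$ for this joint distribution.
The last constraint in $A_t$ holds when $\Pi z$ is within the angle $(1+c|\Pi D_t|)^{-1/2}$ of $-\Pi D_t$, and it is void when $\Pi D_t=0$.
The volume of $A_t$ therefore satisfies
\begin{equation}\label{eq:vol}
|A_t|\ge c^{m-2}(1+c|\Pi D_t|)^{-(m-1)/2}/C.
\end{equation}
On $G_t$, we have $|\theta-\mu|\le t^{-2/5}\le\varepsilon$, so that $\theta\in B$.
Lemma~\ref{lem:local}(ii) gives $\Pi_\theta Z_t(\theta)=\Pi z+O(t^{-1/5})$, and hence $\lambda_t(\theta)=c^2/t$.
It also shows that $\hat\mu=\theta+(tI_\theta)^{-1/2}Z_t(\theta)$, which is a function of $(\theta,X^t)$ only, satisfies $t^{1/2}|\mu-\hat\mu|\le C\chi_t$.

Define $\Xi_t=0$ off $G_t$ and, on $G_t$,
\[
\Xi_t=E_t\,\frac{p_\theta(X^t)}{q_\mu(X^t)}\,\lambda_t(\theta)\Sigma_t(\theta)\,|A_t|\,\exp(-t^{1/2}|\mu-\hat\mu|).
\]
Given $(\mu,X^t)$, the density of $\theta$ is at most $Ct^{d/2}/|A_t|$.
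The density of $\nu$ is at most $2^d/|B|$.
Integrating first over $\mu\in\R^d$, with $\theta$ and $X^t$ fixed, we obtain
\[
\E\,\Xi_t\le\frac C{|B|}\int_B\E_{P_\theta}[E_t\lambda_t(\theta)\Sigma_t(\theta)]\,\dd\theta.
\]
By~\eqref{eq:stop}, $\sum_{t\in\cT}\E\,\Xi_t\le C$.

On $G_t$, the definition of $\Xi_t$ can be written as
\[
\log\frac{L^\mu_t}{E_t}=-\log\frac{\Xi_t}{\xi_t}+\Lambda^p_t(\theta)+\log\frac{\lambda_t(\theta)|A_t|}{\xi_t}+\log\Sigma_t(\theta)-t^{1/2}|\mu-\hat\mu|.
\]
Since $z\in A_t$, Lemma~\ref{lem:local}(i) gives $\Lambda^p_t(\theta)\ge-(1-a)c^2/2+c|\Pi D_t|-C\chi_t$.
Using~\eqref{eq:vol} and $\log x\le x$, we find that, on $G_t$,
\begin{equation}\label{eq:point}
\log\frac{L^\mu_t}{E_t}\ge\frac{ac^2}2+c|\Pi D_t|-\frac{m-1}2\log(1+c|\Pi D_t|)-\frac{\Xi_t}{\xi_t}+\log\Sigma_t(\theta)-C\chi_t.
\end{equation}
Off $G_t$, we use $\log(L^\mu_t/E_t)\ge-E_t/L^\mu_t$, whose expectation is at least $-1$.
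The first three terms on the right of~\eqref{eq:point} have a bounded absolute expectation on $G_t^c$, because $c\le\log t$ and $\pr(G_t^c)\le C/t$.
We prove below that
\begin{equation}\label{eq:survival}
\E[-\ind_{G_t}\log\Sigma_t(\theta)]\le C.
\end{equation}
Granting this, \eqref{eq:clt} and Jensen's inequality give
\[
\int\cL^\mu_t(E_t)\,\nu(\dd\mu)\ge\int\Bigl\{\Phi_\mu(c)-\frac{m-1}2\log(1+b_\mu c)\Bigr\}\nu(\dd\mu)-\frac{\E\,\Xi_t}{\xi_t}-C.
\]
Multiplying by $\xi_t$ and summing over $\cT$ proves the proposition.

\emph{Proof of~\eqref{eq:survival}.}
We have $-\log\Sigma_t\le2\sum_{j<t}\lambda_j$.
The events $G_j^c$ contribute at most $C\sum_j(\log j)^2/j^2$ to the expectation of this sum.
For $j<t$ in $\cT$, let $r=(j/t)^{1/2}$ and $W_j=\Pi(Z_j-rZ_t)$.
On $G_j\cap G_t$, Lemma~\ref{lem:local}(ii) at time $j$ gives
\[
\Pi_\theta Z_j(\theta)=W_j+r\Pi z+O(j^{-1/5}).
\]
Hence $\lambda_j(\theta)>0$ implies $|W_j|\ge x_j$, where $x_j=c_j-r(c+2/c)-1/c_j$.
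It remains to bound $\sum_j(c_j^2/j)\,\pr(|W_j|\ge x_j)$.

Given $\mu$, $W_j$ is a linear combination of the independent centred vectors $\Pi I^{-1/2}u_\mu(X_i)$.
Its coefficients are at most $j^{-1/2}$ in absolute value, and their squares sum to $1-r^2$.
In particular, its covariance is $(1-r^2)\Pi$, and $\E|W_j|^4\le C(1-r)^2$.

Suppose first that $j>t/(4c^4)$.
Then $j>t^{2/3}$, so that $c_j=c$ and $x_j\ge(1-r)c-3/c$.
Since $1-r\ge(t-j)/(2t)$, Markov's inequality gives
\[
\pr(|W_j|\ge x_j)\le C\min\bigl[1,\{c^2(t-j)/t\}^{-2}\bigr].
\]
After multiplication by $c^2/j$, the terms with $j\ge t/2$ sum to at most $C$.
Those with $t/(4c^4)<j<t/2$ sum to at most $Cc^{-2}\log(4c^4)\le C$.

Suppose next that $j\le t/(4c^4)$, so that $r\le1/(2c^2)$.
Whether $c_j=c$ or $j\le t^{2/3}$, we have $x_j\ge c_j-3/c_j$.
Bentkus's theorem on the range of $\Pi$ and the tail of the chi distribution with $m$ degrees of freedom give
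\[
\pr(|W_j|\ge x_j)\le Cc_j^{m-2}e^{-c_j^2/2}+Cj^{-1/2}.
\]
These terms contribute at most $C\sum_{j\in\cT}\xi_j+C\sum_j(\log j)^2j^{-3/2}\le C$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:loss}, we may replace the regret by the loss.
We first derive two bounds at a finite horizon.
Take $\gamma_k=c^*_T$ for $2^k\le T$ and $\gamma_k=\infty$ otherwise.
Then $A\le C$, and Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:U}
\Gamma_T\le\sup_\mu\Psi_\mu(c^*_T)+C.
\end{equation}

Now assume (A4), let $T\ge C$, and fix $\mu_0\in M$ and $c\in[1,c^*_T]$.
Since $f(c)\ge f(c^*_T)\ge2^{m/2}/\log T$, the sum of $f(c)/t$ over $T^{1/5}\le t\le T$ exceeds one.
Some subset $\cT$ of these horizons therefore has a sum in $[1,2]$.
By convexity, $M$ contains a ball of radius $(c^*_T)^{-2}/C$ within distance $C(c^*_T)^{-2}$ of $\mu_0$.
On this ball, $a_\mu c^2$ and $b_\mu c$ differ from their values at $\mu_0$ by at most $C$.
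Proposition~\ref{prop:lower} with the constant level $c$ gives
\begin{equation}\label{eq:L}
\Gamma_T\ge\Phi_{\mu_0}(c)-\frac{m-1}2\log(1+b_{\mu_0}c)-C.
\end{equation}

(i) With $\Pi=\Id$, we have $\Psi_\mu(c)\le(a_\mu)_+c^2/2+Cc$, so~\eqref{eq:U} gives the upper limit.
For the lower limit, take an open subset of $M$ on which $a_\mu$ is close to its supremum.
The multiplicity of the smallest eigenvalue of $S_\mu$ is upper semicontinuous.
It is therefore constant near a point of this subset where it is smallest, and (A4) holds on a small closed ball around that point.
Restricting $M$ to this ball does not increase $\Gamma_T$, and~\eqref{eq:L} with $c=c^*_T$ applies.

(ii) We have $\Psi_\mu=\Phi_\mu$ if $a_\mu\ge0$, and $\Psi_\mu(c)\le Cc$ otherwise.
Under either hypothesis on $a_\mu$, it follows that $\sup_\mu\Psi_\mu(c^*_T)=\sup_\mu\Phi_\mu(c^*_T)$ for large $T$.
We then compare~\eqref{eq:U} with~\eqref{eq:L} at $c=c^*_T$.
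The logarithmic term vanishes if $m=1$ or $b_\mu\equiv0$, and is $O(\log_3T)$ in any case.

(iii) Note that $f(y)\le Cf(x)$ for $1\le x\le y$.
If the series converges, then $\sum_kf(c_{2^k})<\infty$, and Proposition~\ref{prop:upper} with $\gamma_k=c_{2^k}$ gives the required e-process.

Suppose that the series diverges, and fix an e-process and $K>0$.
Let $T_i=2^{2^i}$ and $\gamma_i=(c_{T_i}^2+K)^{1/2}$.
Grouping the terms with $T_i<t\le T_{i+1}$ shows that $\sum_i2^if(c_{T_i})=\infty$.
Since $f(\gamma_i)\ge e^{-K/2}f(c_{T_i})$, also $\sum_i2^if(\gamma_i)=\infty$.
The indices with $\gamma_i>i$ contribute a finite amount, and we discard them.

For each remaining $i$, assign the level $\gamma_i$ to the horizons in $[T_i^{3/4},T_i]$.
For large $i$, these levels are at most $\log t$.
Horizons $j<t$ in different windows satisfy $j\le t^{2/3}$.
The sum of $1/t$ over the $i$th window is of order $2^i$, so the weights $f(\gamma_i)/t$ have an infinite sum.
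We can thus select a finite set of arbitrarily late horizons whose weights sum to a value in $[1,2]$.
Proposition~\ref{prop:lower}, with a fixed ball, yields $i$, $t\le T_i$ and $\mu$ such that
\[
\cL^\mu_t(E_t)\ge\Phi_\mu(\gamma_i)-C\ge\Phi_\mu(c_t)+a_\mu K/2-C.
\]
Since $\inf_\mu a_\mu>0$ and $K$ is arbitrary, the excess of the regret over $\Phi_\mu(c_t)$ is unbounded.

(iv) Suppose that $b_\mu^2\le-Ka_\mu$ on $M$.
If $a_\mu=0$, then $b_\mu=0$ and $\Psi_\mu(\infty)=0$.
If $a_\mu<0$, then $\Psi_\mu(\infty)=\E|\Pi_\mu D_\mu|^2/(2|a_\mu|)\le CK$, because $\E|Y|^2\le C(\E|Y|)^2$ for centred normal vectors $Y$.
Proposition~\ref{prop:upper} with $\gamma_k=\infty$ gives a bounded regret.

Conversely, suppose that $(\Gamma_T)$ is bounded.
Since $(m-1)\log(1+x)\le x+C$, letting $T\to\infty$ in~\eqref{eq:L} gives a constant $K'>0$ with $a_\mu c^2+b_\mu c\le K'$ for all $\mu$ and all $c\ge1$.
After enlarging $K'$, this holds for all $c\ge0$.
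Hence $a_\mu\le0$ and $b_\mu^2\le-4K'a_\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $Q$ be the mixture over $\mu\sim\N(0,\rho^2)$, let $R_t$ be the regret against $Q$, and let $\kappa=(s^2-1-\log s^2)/2$.
Write $\bar X_t$ for the sample mean, and set
\[
z^\theta_t=t^{1/2}(\bar X_t-\theta)/s,\qquad h(z)=s\exp\{(1-s^2)z^2/2\}.
\]
We use the following facts from Corenflos (2026, Proposition~2, Lemma~2 and Section~4.3).
For $t\ge1$, the variable $E^\star_t=L^\theta_th(z^\theta_t)$ does not depend on $\theta$.
It is an e-variable with e-power $(t-1)\kappa$ under every $Q_\mu$.
If $s\ge1$, it is the num\'eraire of every $Q_\mu$ and of $Q$ for every $\rho\ge0$, and $\Gamma^\rho_T\le\Gamma_T\le\log s$.

\emph{Parts (i) and (ii).}
The claims on $\Gamma_T$ and on $(r_t)$ follow from~\eqref{eq:expansion} and Theorem~\ref{thm:main}(iii), with $c_t^2=2r_t/(1-s^2)$.

Since $\E_\mu[\log L^\mu_t]=t\kappa$ and losses are nonnegative, the optimal e-power under $Q$ lies between $(t-1)\kappa$ and $t\kappa$.
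Thus $R_t(E)$ is within $\kappa$ of $\int\cL^\mu_t(E)\,\N(0,\rho^2)(\dd\mu)$, and $\Gamma^\rho_T\le\Gamma_T+C$.

For the lower bound, write $\N(0,\rho^2)$ as a mixture of uniform distributions on intervals $[-\varepsilon,\varepsilon]$.
The radii $\varepsilon<T^{-1/15}$ have total weight $O(T^{-1/15})$, and for them we only use $\cL^\mu_t\ge0$.
For all other radii, Proposition~\ref{prop:lower} applies with the same set $\cT\subseteq[T^{1/5},T]$ and the level $c^*_T$, as in~\eqref{eq:L}.
Averaging over $\varepsilon$ gives $\Gamma^\rho_T\ge(1-s^2)(c^*_T)^2/2-O(1)$.

\emph{Part (iii), unknown location.}
It suffices to show that $\lim_T\Gamma^\rho_T\ge\log s$ for $\rho>0$.
Fix $\delta>0$, $p\in(0,1)$ and integers $n,N\ge2$.
Let $t_k=N^k$ for $1\le k\le n$, and let $\alpha$ be the standard normal probability of $[-\delta,\delta]$.
Under $P_\theta$, stop at $t_k$ with conditional probability $p$ on the event $A_k=\{|z^\theta_{t_k}|\le\delta\}$.
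Apply the e-process property, change the measure from $P_\theta$ to $Q_\theta$, and average over $\theta\sim\N(0,\rho^2)$.
Since $h\ge h(\delta)$ on $[-\delta,\delta]$, this gives
\[
1\ge h(\delta)\,p\sum_{k=1}^n\E\bigl[(E_{t_k}/E^\star_{t_k})\,\ind_{A_k}(1-p)^{\sum_{j<k}\ind_{A_j}}\bigr].
\]
With $r_{jk}=(t_j/t_k)^{1/2}$, the variable $z^\theta_{t_j}-r_{jk}z^\theta_{t_k}$ is a function of the data alone and has distribution $\N(0,1-r_{jk}^2)$.
On $A_k$, the exponent of $1-p$ is at most
\[
n_k=\sum_{j<k}\ind\{|z^\theta_{t_j}-r_{jk}z^\theta_{t_k}|\le\delta(1+r_{jk})\},
\]
and $\E n_k\to(k-1)\alpha$ as $N\to\infty$.

Given $X^{t_k}$, the variable $z^\theta_{t_k}$ is normal with variance $v=\rho^2/(\rho^2+s^2/t_k)\le1$, and with a mean $e$ such that $\E e^2=1-v$.
By the symmetry of $[-\delta,\delta]$, the conditional probability $\alpha_k$ of $A_k$ is at least $\alpha\exp\{-e^2/(2v)\}$.
Hence $\E\log\alpha_k\ge\log\alpha-s^2/(2\rho^2t_k)$.

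Conditioning on $X^{t_k}$ and applying Jensen's inequality, we obtain
\[
1\ge h(\delta)\,p\sum_{k=1}^n\exp\{-R_{t_k}(E_{t_k})+\E\log\alpha_k+\E n_k\log(1-p)\}.
\]
We bound each regret by its maximum over $t\le N^n$, take the infimum over e-processes, and let $N\to\infty$ and then $n\to\infty$.
This gives
\[
\lim_T\exp(\Gamma^\rho_T)\ge h(\delta)\,\frac{p\alpha}{1-(1-p)^\alpha}.
\]
The right-hand side tends to $s$ as $p\to0$ and then $\delta\to0$.

\emph{Part (iii), known location.}
Interpolate the walk $\sum_{i\le t}X_i/s$ by independent standard Brownian bridges, to obtain a process $(B_u)_{u\ge0}$.
Under $Q_\theta$, with $\vartheta=\theta/s$, the process $B_u-\vartheta u$ is a standard Brownian motion.
Therefore
\[
Y^\vartheta_t=e^{\vartheta^2u/2}\cos\{\vartheta(B_u-\vartheta u)\}-1,\qquad u=\min(t,\vartheta^{-2}),
\]
is a centred martingale with $|Y^\vartheta_t|\le3$, and it is continuous in $\vartheta$.
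For $0<\varepsilon\le1/6$, let
\[
E_t=\inf_\theta L^\theta_t\bigl(1+\varepsilon\,\E[Y^{\theta/s}_t\mid\mathcal F_t]\bigr),
\]
where the conditional expectation averages over the bridges.
The term indexed by $\theta$ is a nonnegative $P_\theta$-martingale that starts at one.
Hence $(E_t)$ is an e-process, with $E_0=1$.

By Jensen's inequality, its regret against $Q_0$ at $t\ge1$ is at most
\[
\log s+\E\sup_\vartheta\Bigl\{-\frac{s^2-1}{2t}(B_t-\vartheta t)^2-\log(1+\varepsilon Y^\vartheta_t)\Bigr\}.
\]
By Brownian scaling, this bound does not depend on $t$, so we take $t=1$.
As $\varepsilon\to0$, only the values of $\vartheta$ within $O(\varepsilon^{1/2})$ of $B_1$ matter.
The supremum divided by $\varepsilon$ is thus bounded and converges to $-Y^{B_1}_1$.
Given $B_1=\vartheta$, we have $B_u-\vartheta u\sim\N\{0,u(1-u)\}$, so that the conditional mean of $Y^\vartheta_1$ is $\exp(\vartheta^2u^2/2)-1$.
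This is positive for $\vartheta\ne0$.
By dominated convergence, for small $\varepsilon$ the regret is bounded, at all horizons, by a constant smaller than $\log s$. \qed

\end{document}
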